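\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\title{Greedy coloring gives exponentially many 3-arboricities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\DEF}[1]{{\em #1\/}}

\begin{document}

\maketitle

\begin{abstract}
Harutyunyan and Mohar proved by discharging that a planar or
projective planar graph of order $n$, with lists of size 3, has at
least $2^{n/9}$ list-colorings without monochromatic cycles. We give
a short proof that deletes one vertex at a time and raises the bound
to $3^{n/4}$. The argument also settles their conjecture about
graphs on the torus.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. A coloring of the
vertices of a graph $G$ is \DEF{arboreal} if no cycle of $G$ is
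monochromatic. A \DEF{$3$-list-assignment} $L$ gives each vertex $v$
a set $L(v)$ of three colors, and an \DEF{$L$-coloring} is an
arboreal coloring in which every vertex $v$ receives a color from
$L(v)$. When all lists are $\{1,2,3\}$, we speak of \DEF{arboreal
$3$-colorings}. A graph is \DEF{$5$-degenerate} if each of its
nonempty subgraphs has a vertex of degree at most 5.

The existence of an arboreal 3-coloring of every planar graph goes
back to Chartrand, Kronk and Wall \cite{CKW1968}. Harutyunyan and
Mohar \cite{HM2012} showed that a planar or projective planar graph
of order $n$ has at least $2^{n/9}$ $L$-colorings for every
3-list-assignment $L$. Their proof, the only one we know of, reduces
the problem to triangulations, uses eight discharging rules to find
one of 23 configurations, and shows that each configuration allows
the number of colorings to be doubled at the cost of at most nine
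vertices. We prove a stronger statement without any of these steps.

\begin{theorem}\label{thm:main}
If $G$ is a planar or projective planar graph with $n$ vertices,
then for every $3$-list-assignment $L$ the number of $L$-colorings
of $G$ is at least\/ $3^{n/4}$.
\end{theorem}

Note that $3^{1/4}\approx 1.316$, while $2^{1/9}\approx 1.080$.

A directed cycle of length at least 3 is also a cycle of the
underlying graph, so the bound of \cite{HM2012} for digraphs
improves in the same way.

\begin{corollary}\label{cor:main}
Every orientation of a planar or projective planar graph with $n$
vertices has, from any lists of size $3$, at least\/ $3^{n/4}$
colorings without monochromatic directed cycles.
\end{corollary}

The idea is to find the doublings by counting edges, instead of
locating them in configurations. Order the vertices so that each has
at most five earlier neighbors. Color them in this order, never
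using a color that already appears on two neighbors. Every vertex
has an available color, and a vertex with at most three earlier
neighbors has at least two. As there are fewer than $3n$ edges,
fewer than $3n/4$ vertices have four or more earlier neighbors. This
already gives $2^{n/4}$ colorings, and hence the theorem of
\cite{HM2012}. The induction below is the same count, done a little
more carefully.

The ingredients are not new. The coloring rule is the classical one,
and the fact that it leaves two choices at a vertex with at most
three colored neighbors is in \cite[Lemma~3.1]{HM2012}. Counting
greedy choices along a degeneracy ordering has recently been used
for proper list-colorings by Crane et al.\ \cite{CFLSW2026}, and for
DP-colorings in \cite{DP2026}. Earlier, Bosek et al.\
\cite{BGGSZ2022} used the polynomial method to bound the number of
proper list-colorings in terms of the numbers of vertices and edges.
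The numerical estimate in Lemma~\ref{lem:extend} comes down to the
case $t=3$ of the inequality $x\ge t^{(x-1)/(t-1)}$ ($1\le x\le t$)
used in their proof. Our contribution is the observation that a
count of this kind suffices for arboreal colorings.

Theorem~\ref{thm:main} fails on the torus, because every 3-coloring
of the toroidal graph $K_7$ has a monochromatic triangle.
Harutyunyan and Mohar \cite[Conjecture~1.4]{HM2012} conjectured that
the deletion of one suitable edge from a toroidal graph always
leaves exponentially many arboreal 3-colorings. This follows from
the same count.

\begin{theorem}\label{thm:torus}
Let $G$ be a graph with $n$ vertices and at least one edge that
embeds in the torus or in the Klein bottle. Then $G$ has an edge $e$
such that, for every $3$-list-assignment $L$, the graph $G-e$ has at
least\/ $3^{n/4}$ $L$-colorings.
\end{theorem}

The proof of Theorem~\ref{thm:main} is completed in
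Section~\ref{sec:main}. Section~\ref{sec:torus} is needed only for
Theorem~\ref{thm:torus}.

\section{Unavoidable vertices}

The only result that we quote is the standard edge bound from
Euler's formula (see \cite{MT2001}): if a graph with $n\ge3$
vertices and $m$ edges embeds in a surface of Euler genus $g$, then
\begin{equation}\label{eq:euler}
m\le 3n-6+3g.
\end{equation}
Here $g=0$ for the plane, $g=1$ for the projective plane, and $g=2$
for the torus and the Klein bottle.

\begin{lemma}\label{lem:sparse}
A planar or projective planar graph with $n\ge1$ vertices has fewer
than $3n$ edges and is $5$-degenerate.
\end{lemma}

\begin{proof}
The first claim is trivial for $n\le2$ and follows from
(\ref{eq:euler}) otherwise. It applies to every nonempty subgraph as
well, so each of these has average degree less than 6.
\end{proof}

\section{Reducibility}

Our only reduction is the deletion of a vertex of degree at most 5.

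\begin{lemma}\label{lem:extend}
Let $L$ be a $3$-list-assignment for a graph $G$, and let $v$ be a
vertex of degree $d\le5$. Then each $L$-coloring of $G-v$ has at
least\/ $3^{1-d/4}$ extensions to an $L$-coloring of $G$.
\end{lemma}

\begin{proof}
At most $\lfloor d/2\rfloor$ colors appear on two or more neighbors
of $v$. Any other color of $L(v)$ may be given to $v$, since a cycle
through $v$ contains two neighbors of $v$. Thus, for $d\in\{0,1\}$,
$d\in\{2,3\}$ and $d\in\{4,5\}$, there are at least $3$, $2$ and $1$
extensions, respectively, while $3^{1-d/4}$ is at most $3$, $\sqrt3$
and $1$, respectively.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

To make the induction work, we let the bound depend on the number of
edges.

\begin{proposition}\label{prop:count}
Let $L$ be a $3$-list-assignment for a $5$-degenerate graph $G$ with
$n$ vertices and $m$ edges. Then $G$ has at least\/ $3^{n-m/4}$
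$L$-colorings.
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=0$ there is one coloring, the empty
one. For $n\ge1$, choose a vertex $v$ of degree $d\le5$. The graph
$G-v$ is 5-degenerate and has $n-1$ vertices and $m-d$ edges. By the
induction hypothesis and Lemma~\ref{lem:extend}, the number of
$L$-colorings of $G$ is at least
\[
3^{(n-1)-(m-d)/4}\cdot 3^{1-d/4}=3^{n-m/4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma~\ref{lem:sparse}, $G$ is 5-degenerate and has $m\le3n$
edges. Proposition~\ref{prop:count} gives at least
$3^{n-m/4}\ge3^{n/4}$ $L$-colorings.
\end{proof}

\section{Graphs on the torus}\label{sec:torus}

A graph on the torus or the Klein bottle need not be 5-degenerate,
but the deletion of one edge makes it so.

\begin{proof}[Proof of Theorem \ref{thm:torus}]
By (\ref{eq:euler}), or trivially if $n\le2$, the graph $G$ has at
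most $3n$ edges. In view of Proposition~\ref{prop:count}, it
suffices to find an edge $e$ such that $G-e$ is 5-degenerate.

Call a nonempty subgraph of $G$ \DEF{dense} if its minimum degree is
at least 6. A dense subgraph on $h$ vertices has at least $3h$
edges, so by (\ref{eq:euler}) it has exactly $3h$ edges and is
6-regular. It is also connected. Otherwise, since the surface is
connected, some face of the embedded subgraph would be incident with
vertices of two different components, and joining two such vertices
inside that face would contradict (\ref{eq:euler}).

If $G$ has no dense subgraph, any edge $e$ will do. Otherwise, let
$e$ be an edge of a dense subgraph $H$, and suppose that $G-e$
contains a dense subgraph $H'$. The union $H\cup H'$ is dense, hence
connected and 6-regular. As $H'$ is 6-regular too, it contains every
edge of $H\cup H'$ that has an end in $V(H')$. Connectivity now
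gives $H'=H\cup H'$, which is impossible because
$e\in E(H)\setminus E(H')$. Therefore $G-e$ is 5-degenerate.
\end{proof}

\end{document}
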